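\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\widetilde}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
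\newcommand{\pp}{\mathsf p}
\newcommand{\zz}{\mathsf z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Schauder estimates of every order for the $H^s(\Omega)$ energy]{Schauder estimates of every order for\\ minimizers of the $H^s(\Omega)$ energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\Ds_\Om u=f$ for the regional fractional Laplacian, with Neumann or (if $s>\frac12$) Dirichlet condition. Fall and Ros-Oton proved global Schauder estimates for $f\in C^\alpha(\ov\Om)$ when $\alpha$ is below a critical exponent $\alpha_s$.

We give a Schauder theory with no upper bound on $\alpha$. For $\alpha$ outside a discrete set, $u$ is a finite sum of explicit powers of the boundary distance $\delta$ (with logarithms for countably many $s$) with H\"older coefficients. The domain only needs to be $C^{2s+\alpha}$, $2s+\alpha>1$, in the Neumann case and $C^{2+\alpha}$ in the Dirichlet case, and these assumptions cannot be lowered. We deduce the exact regularity for smooth data in every smooth bounded domain: $u\in C^{2s+\alpha_s}(\ov\Om)$ in the Neumann case, and $u/\delta^{2s-1}\in C^{1+\min\{\alpha_s,2s-1\}}(\ov\Om)$ in the Dirichlet case, with a logarithmic loss for exactly one value of $s$.
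\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s\in(0,1)$ and let $\Om\subset\R^N$ be a bounded domain. This paper is about the boundary behavior of minimizers of
\[
\mathcal E(u)=\frac{c_{N,s}}4\int_\Om\int_\Om\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dxdy-\int_\Om fu\,dx,
\]
where $c_{N,s}$ is the constant for which $\Ds$ has symbol $|\xi|^{2s}$. The Euler--Lagrange equation is
\[
\Ds_\Om u(x):=c_{N,s}\,{\rm p.v.}\int_\Om\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy=f(x)\qquad\text{in }\Om,
\]
and there are two natural classes of competitors.

\vspace{2mm}
\noindent$\bullet$ In the \textbf{Neumann problem} (N) one minimizes in $H^s(\Om)$. We then always assume $\int_\Om f=0$, and normalize $u$ by $\int_\Om u=0$.

\vspace{2mm}
\noindent$\bullet$ In the \textbf{Dirichlet problem} (D) one takes $s>\frac12$ and minimizes in $H^s_0(\Om)$. The relevant quantity is then $\psi:=u/\delta^{2s-1}$.

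\vspace{2mm}
\noindent Here, for a $C^q$ domain, $\delta\in C^q(\ov\Om)$ is comparable to $\dist(\cdot,\de\Om)$, and equal to it near $\de\Om$ if $q>2$. We address the following question:
\[
\textit{How does $u$ behave at $\de\Om$, to any order, and what does this require of $f$ and $\Om$?}
\]

The operator $\Ds_\Om$ is associated with the censored and reflected stable processes \cite{BBC,CKS}. Boundary H\"older estimates for bounded $f$ were obtained in \cite{AFR,Fall}, and the strongest results we know of are those of Fall and Ros-Oton \cite{FR}. They involve the solutions $1<\beta_1<\beta_2<\dots$ of
\begin{equation}\label{eq:beta}
\frac{\Gamma(\beta+1)}{\Gamma(\beta+1-2s)}\,\frac{\sin\pi(\beta-s)}{\sin\pi(\beta-2s)}=\frac{\Gamma(2s)\sin\pi s}{\pi}
\end{equation}
and the number $\alpha_s:=\beta_1-2s\in(0,1-s)$. It is proved in \cite{FR} that
\begin{align}
\|u\|_{C^{2s+\alpha}(\ov\Om)}&\le C\|f\|_{C^\alpha(\ov\Om)}&&\text{in (N), if }\Om\in C^{\max\{1,2s+\alpha\}},\ \alpha<\alpha_s,\ 2s+\alpha\ne1,\label{eq:FRN}\\
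\|\psi\|_{C^{1+\alpha}(\ov\Om)}&\le C\|f\|_{C^\alpha(\ov\Om)}&&\text{in (D), if }\Om\in C^{2+\alpha'},\ \alpha<\min\{\alpha_s,2s-1,\alpha'\},\label{eq:FRD}
\end{align}
and that both estimates fail in general for $\alpha>\alpha_s$. This leaves open the endpoint $\alpha_s$, the range $2s-1\le\alpha<\alpha_s$ in (D), the optimality of the assumptions on $\Om$ (expected in \cite{FR}), and the whole range $\alpha>\alpha_s$. For comparison, the exterior Dirichlet problem for $\Ds$ has a Schauder theory of every order \cite{Grubb,AR,BRW}. For the exterior Neumann problem, estimates below the first critical exponent are proved in \cite{DRVW}.

We begin with the exact H\"older regularity. For $\theta\in(0,1)$ and $d\ge0$ we write
\[
\|w\|_{1+\theta,d}:=\|w\|_{C^1(\ov\Om)}+\sup_{0<|x-y|<1/2}\frac{|\nabla w(x)-\nabla w(y)|}{|x-y|^\theta\,\big|\log|x-y|\big|^d},
\]
which for $d=0$ is a norm on $C^{1+\theta}(\ov\Om)$.

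\begin{theorem}[Neumann problem]\label{thm:N}
Let $s,\alpha\in(0,1)$ with $1<2s+\alpha<2$.
\begin{enumerate}
\item[(i)] Let $\Om$ be $C^{2s+\alpha}$ and $f\in C^\alpha(\ov\Om)$. If $\alpha>\alpha_s$, then
\[\|u\|_{C^{2s+\alpha_s}(\ov\Om)}\le C\|f\|_{C^\alpha(\ov\Om)}.\]
If $\alpha=\alpha_s$, then $\|u\|_{2s+\alpha_s,1}\le C\|f\|_{C^\alpha(\ov\Om)}$. Here $C=C(N,s,\alpha,\Om)$.
\item[(ii)] Let $\Om$ be any $C^\infty$ domain. There is $f\in C^\infty(\ov\Om)$ with $u\notin C^{2s+\alpha_s+\e}(\ov\Om)$ for all $\e>0$, and there is $f\in C^{\alpha_s}(\ov\Om)$ with $u=\delta^{2s+\alpha_s}\log\delta+{\rm const}$.
\item[(iii)] Let $\Om$ be $C^{q_0}$ for some $q_0>\max\{1,2s\}$. If $u\in C^{2s+\alpha}(\ov\Om)$ for all $f\in C^\infty(\ov\Om)$, then $\Om$ is $C^{2s+\alpha}$.
\end{enumerate}
\end{theorem}

In the Dirichlet problem there are two competing critical exponents. We denote by $\nu$ the outer normal, and by $H$ the mean curvature ($H=1$ for the unit ball).

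\begin{theorem}[Dirichlet problem]\label{thm:D}
Let $s\in(\frac12,1)$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $\Om$ be $C^{2+\alpha}$ and $f\in C^\alpha(\ov\Om)$. Let $\theta=\min\{\alpha,\alpha_s,2s-1\}$, and suppose that exactly $d+1$ of these three numbers equal $\theta$. Then
\[\|\psi\|_{1+\theta,d}\le C\|f\|_{C^\alpha(\ov\Om)},\]
with $C=C(N,s,\alpha,\Om)$, and
\begin{equation}\label{eq:curv}
\de_\nu\psi=-\tfrac{N-1}2H\psi\qquad\text{on }\de\Om.
\end{equation}
If $\alpha=2s-1<\alpha_s$ and $\Om$ is $C^{2+\alpha'}$ with $\alpha'>\alpha$, the estimate holds with $d=0$.
\item[(ii)] Let $\Om$ be any $C^\infty$ domain. There is $f\in C^\infty(\ov\Om)$ with $\psi\notin C^{1+\alpha_s+\e}(\ov\Om)$ for all $\e>0$, and there is $f\in C^{\alpha_s}(\ov\Om)$ with $\psi=\delta^{1+\alpha_s}\log\delta$. For $f\equiv1$ we have $\psi\notin C^{2s+\e}(\ov\Om)$ for all $\e>0$, and even $\psi\notin C^{2s}(\ov\Om)$ if $\alpha_s=2s-1$.
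\item[(iii)] Let $\Om$ be $C^{2+\e}$ for some $\e>0$. If $\psi\in C^{1+\alpha}(\ov\Om)$ for $f\equiv1$, then $\Om$ is $C^{2+\alpha}$.
\end{enumerate}
\end{theorem}

Thus, in any smooth domain, the inequality in \eqref{eq:FRD} holds if and only if $\alpha<\alpha_s$ and $\alpha\le2s-1$. We will see that $\alpha_s=2s-1$ for a single value $s_*\approx0.65$, and that $2s-1<\alpha_s$ for $s<s_*$. For such $s$ the true threshold is therefore not $\alpha_s$.

\begin{remark}
In the arXiv version of \cite{FR}, identity \eqref{eq:curv} appears without the factor $\frac12$. That factor is the integral $\int_0^1t\,dt$, which is missing from the formula for $\de_rB$ in the proof of Lemma 6.1 there. We do not use that lemma, nor \eqref{eq:FRD}.
\end{remark}

Both theorems come from a description of $u$ to every order. Let $\N_0=\N\cup\{0\}$ and
\[
\cZ=\{\beta_1,\beta_2,\dots\}\ \text{ in (N)},\qquad \cZ=\{2s-1,\beta_1,\beta_2,\dots\}\ \text{ in (D)}.
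\]
If $s\ne\frac12$, let $n^\circ(\la)$ be the number of $\beta\in\cZ$ with $\la-\beta\in\N_0+2s\N_0$. If $s=\frac12$, the $\beta_k$ are distinct modulo $1$; we put $n^\circ(\beta_k+j)=j+1$ for $j\in\N_0$, and $n^\circ=0$ elsewhere. Finally, set
\[
n=\max\{n^\circ,\one_{\N_0}\}\ \text{ in (N)},\qquad n=n^\circ\ \text{ in (D)},\qquad \Lambda=\{\la:n(\la)>0\}.
\]
The set $\Lambda\subset[0,\infty)$ is locally finite, and $\Lambda+1\subset\Lambda$.

\begin{theorem}[Estimates of every order]\label{thm:all}
Let $\alpha>0$ and $\gamma:=2s+\alpha>1$ be non-integers, and let $f\in C^\alpha(\ov\Om)$. Assume that $\Om$ is $C^{2s+\alpha}$ in {\rm(N)} and $C^{2+\alpha}$ in {\rm(D)}.
\begin{enumerate}
\item[(i)] We have $u|_{\de\Om}\in C^{2s+\alpha}(\de\Om)$ in {\rm(N)}, and $\psi|_{\de\Om}\in C^{1+\alpha}(\de\Om)$ in {\rm(D)}.
\item[(ii)] If $\gamma\notin\Lambda$, then
\[
u=\sum_{\la\in\Lambda,\ \la<\gamma}\ \sum_{l=0}^{n(\la)-1}u_{\la,l}\,\delta^\la(\log\delta)^l\qquad\text{in }\Om.
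\]
Here $u_{\la,l}\in C^{\gamma-\la}(\ov\Om)$ if $l=n(\la)-1$, and $u_{\la,l}\in C^{\gamma-\la-\e}(\ov\Om)$ for all small $\e>0$ otherwise.
\item[(iii)] For all $s$ outside a countable set we have $n\le1$, and then, for $\gamma\notin\Lambda$,
\[
u=u_0+\sum_{\la\in\cZ+2s\N_0,\ \la<\gamma}u_\la\,\delta^\la,\qquad u_0\in C^\gamma(\ov\Om),\quad u_\la\in C^{\gamma-\la}(\ov\Om),
\]
with $u_0=0$ in {\rm(D)}.
\end{enumerate}
All these norms are at most $C\|f\|_{C^\alpha(\ov\Om)}$, where $C$ depends only on $N,s,\alpha,\Om$ (and $\e$).
\end{theorem}

In particular, the critical exponents do not limit the regularity along $\de\Om$. Each power $\delta^{\beta_k}$ does occur, in every smooth domain (Proposition \ref{prop:occur}). The values $\gamma\in\Lambda$ are covered by Proposition \ref{prop:glue}. We do not claim that every term allowed by $n$ occurs, nor that the logarithm caused by $\alpha=2s-1$ in Theorem \ref{thm:D}(i) is needed. The range $2s+\alpha\le1$ is not discussed.

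\begin{remark}[The 1D case]
The shifts by $2s$ are not seen on a half-line, but they appear for $\Om=(0,1)$. Near $t=0$ the equation then reads
\[\Ds_{\R_+}(u\one_\Om)=f+\tfrac{c_{1,s}}{2s}(1-t)^{-2s}u.\]
Hence the term $t^{2s-1}$ of $u$ forces a term $t^{4s-1}$, that is, a term $t^{2s}$ in $\psi$. In higher dimensions its coefficient is a regularized nonlocal mean curvature of $\de\Om$, and we show that this cannot vanish identically.
\end{remark}

The proof uses no blow-up argument at high order. For smooth data we first prove regularity along vector fields tangent to $\de\Om$, and then invert the 1D operator by the Mellin transform. This scheme is classical for conic and edge problems \cite{Kon,Maz}, and the Mellin transform was applied to nonlocal operators of the present kind in \cite{Hill,DRVW}. For rough data we replace $f$ and $\de\Om$ by their Taylor polynomials at each dyadic scale and add up the differences of the solutions, as in Wang's proof of the classical Schauder estimates \cite{Wang}. The comparison is made in the energy norm (see \cite{KW} for a related use of freezing), and this is why no regularity of $\Om$ is lost.

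\subsection{Preliminaries and definitions}

We write $x=(x',t)$ with $t=x_N$, and set $Q_r=B_r'\times(-r,r)$ and $Q_r^+=B_r'\times(0,r)$, where $B'_r\subset\R^{N-1}$. We put
\[
X(U)=H^s(U),\ \ \la_0=0\ \text{ in (N)},\qquad X(U)=H_0^s(U),\ \ \la_0=2s-1\ \text{ in (D)}.
\]
To a Lipschitz function $\phi$ on $\R^{N-1}$ we associate the volume preserving map $\Phi(x)=(x',t+\phi(x'))$ and the kernel $K_\phi(x,y)=c_{N,s}|\Phi(x)-\Phi(y)|^{-N-2s}$. Given a bounded open set $U$, let
\[
\cD_\phi(v,\vp)=\frac12\int_U\int_U(v(x)-v(y))(\vp(x)-\vp(y))K_\phi(x,y)\,dxdy.
\]
If $U=\Phi^{-1}(\Om)$, then $u$ is a minimizer exactly when $v=u\circ\Phi\in X(U)$ satisfies $\cD_\phi(v,\vp)=\int_U(f\circ\Phi)\vp$ for all $\vp\in X(U)$. If $U\cap Q_2=Q_2^+$, then $\cD_\phi$ is coercive on the elements of $X(U)$ that vanish outside $Q_1$, with a constant independent of $U$.

Besides the 1D facts recalled in Section \ref{sec:1D}, we use the following known results. Numbers refer to the arXiv versions.
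\begin{enumerate}
\item[(K1)] Estimate \eqref{eq:FRN}, together with $\de_\nu u=0$ when $2s+\alpha>1$ \cite[Theorem 1.1]{FR}.
\item[(K2)] If $\alpha\in(0,1)$, $1<2s+\alpha<2$, $\Om$ is $C^{2s+\alpha}$, $w\in C^{2s+\alpha}(\ov\Om)$ and $\de_\nu w=0$, then $\Ds_\Om w\in C^\alpha(\ov\Om)$ \cite[Lemma 4.1]{FR}.
\item[(K3)] For (D) in a $C^{1,1}$ domain, $\|u\|_{C^{2s-1}(\ov\Om)}\le C\|f\|_{L^\infty}$ \cite[Theorem 1.4]{Fall}. If $f\equiv1$, then $u\ge c\,\delta^{2s-1}$ with $c>0$, by the Green function bounds in \cite{CKS}.
\item[(K4)] The interior estimates for $\Ds$; see \cite{FeR}. By the usual bootstrap they give
\[\|w\|_{C^{2s+\alpha}(B_1)}\le C\big(\|w\|_{L^2(\R^N)}+\|\Ds w-\kappa w\|_{C^\alpha(B_2)}\big)\]
for $w\in H^s(\R^N)$, smooth $\kappa$ and $\alpha,2s+\alpha\notin\N$. The constant depends on finitely many derivatives of $\kappa$.
\end{enumerate}

\subsection{Organization of the paper}

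Section \ref{sec:1D} deals with the operator on the half-line, and Section \ref{sec:smooth} with smooth data. Theorem \ref{thm:all} is proved in Section \ref{sec:rough}. Sections \ref{sec:N} and \ref{sec:D} contain the examples and the proofs of Theorems \ref{thm:N} and \ref{thm:D}.

\section{1D expansions}\label{sec:1D}

In this section we invert the 1D operator on functions with an asymptotic expansion. Functions on $\R_+$ are extended by zero. Let $A=(-\de_t^2)^s$, $a_s=\frac{c_{1,s}}{2s}$, and
\[Mv:=t^{2s}\Ds_{\R_+}v=t^{2s}Av-a_sv.\]
For $-1<\re\beta<2s$ we have $Mt^\beta=m(\beta)t^\beta$, where
\begin{equation}\label{eq:m}
\begin{split}
m(\beta)&=c_{1,s}\int_0^1\frac{(1-t^\beta)(1-t^{2s-1-\beta})}{(1-t)^{1+2s}}\,dt\\
&=\frac{\Gamma(\beta+1)}{\Gamma(\beta+1-2s)}\frac{\sin\pi(\beta-s)}{\sin\pi(\beta-2s)}-\frac{\Gamma(2s)\sin\pi s}\pi .
\end{split}
\end{equation}
The first formula comes from the substitution $t\mapsto1/t$, as in \cite{BBC}. The second is \cite[Lemmas 2.4 and 2.5]{FR}, continued analytically. By \cite[Lemma 2.6]{FR},
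\begin{equation}\label{eq:betak}
\max\{k,k+2s-1\}<\beta_k<k+s .
\end{equation}
We need all the complex zeros of $m$.

\begin{lemma}\label{lem:m}
In $\{\re\beta>-1\}$, the function $m$ is meromorphic, with simple poles exactly at $2s+\N_0$. Its zeros there, listed with multiplicity, are $0,\,2s-1,\,\beta_1,\,\beta_2,\dots$. In vertical strips, $|m(\beta)|\asymp|\im\beta|^{2s}$ as $|\im\beta|\to\infty$.
\end{lemma}

\begin{proof}
Put $\omega=\beta(\beta+1-2s)$ and $\omega_j=(j+1)(j+2s)$, so that $\omega_j-\omega=(j+1+\beta)(j+2s-\beta)$. We have $(1-t)^{-1-2s}=\sum_jc_jt^j$ with $0<c_j\le C(1+j)^{2s}$. Integrating term by term in \eqref{eq:m},
\[
m(\beta)=-\omega F(\omega),\qquad F(\omega)=c_{1,s}\sum_{j\ge0}\frac{c_j(2j+1+2s)}{\omega_j(\omega_j-\omega)} .
\]
The series converges locally uniformly away from the $\omega_j$. Now $\im F(\omega)$ has the sign of $\im\omega$, $F>0$ on $(-\infty,\omega_0)$, and $F'>0$ between consecutive poles. So $F$ has one simple zero in each $(\omega_{k-1},\omega_k)$ and no other zero. The two corresponding values of $\beta$ lie in $(-k-1,-k)$ and in $(2s+k-1,2s+k)$, and the latter is $\beta_k$. The last assertion follows from Stirling's formula.
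\end{proof}

\begin{lemma}\label{lem:res}
For all $s$ outside a countable set, $n\le1$. Moreover, there is $s_*\in(\frac12,\frac23)$ such that $2s-1-\alpha_s$ has the sign of $s-s_*$ for all $s\in(\frac12,1)$.
\end{lemma}

\begin{proof}
Being a simple zero, each $\beta_k$ is a real analytic function of $s\in(0,1)$. At $s=\frac12$ the numbers $2s-1,\beta_1,\beta_2,\dots$ solve $\tan\pi\beta=\pi\beta$, so they are distinct modulo $1$. Hence the difference of two of them lies in $\Z+2s\Z$ only for countably many $s$. This proves the first claim.

For $s>\frac12$ both $\beta_1$ and $4s-1$ lie in $(2s,2s+1)$. On this interval $m$ is positive to the left of $\beta_1$ and negative to the right. By \eqref{eq:m}, $m(4s-1)$ is a positive multiple of
\[\pi\cot\pi s+\pi\cot2\pi s-\int_0^1\big(t(1-t)\big)^{2s-1}dt.\]
This expression has derivative at most $4-3\pi^2<0$, tends to $+\infty$ as $s\downarrow\frac12$, and is negative at $s=\frac23$.
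\end{proof}

From now on functions also depend on the parameter $x'$.

\begin{definition}
A function $v\in C^\infty(Q_1^+)$ is $\cO_\mu$ if $|(t\de_t)^j\de_{x'}^\sigma v|\le C_{j,\sigma,\e,\rho}\,t^{\mu-\e}$ in $Q_\rho^+$, for all $j,\sigma$, all $\e>0$ and all $\rho<1$.

Let $e:\R\to\N_0$ vanish on $(-\infty,-1]$ and have locally finite support. We write $v\in\cA^\mu(e)$ if
\[
v=\sum_{\la<\mu}\ \sum_{0\le l<e(\la)}a_{\la,l}(x')\,t^\la(\log t)^l+\cO_\mu,\qquad a_{\la,l}\in C^\infty(B_1'),
\]
and we set $\cA(e)=\bigcap_\mu\cA^\mu(e)$. The same notation is used in other cylinders.
\end{definition}

The coefficients $a_{\la,l}$ are unique. Their $C^\infty$ seminorms, and the best constants in the bounds for the remainder, are the seminorms of these spaces. Note that $\cA(\one_{\N_0})=C^\infty(B_1'\times[0,1))$. We denote by $\pp=\one_{2s+\N_0}$ and by $\zz$ the orders of the poles and of the zeros of $m$ in $(-1,\infty)$.

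\begin{lemma}\label{lem:mellin}
Let $v$ be $\cO_{-1/2}$ in $Q_1^+$ and vanish for $t$ near $1$, and let $\mu\ge-\frac12$. Then, in each $Q_\rho^+$ with $\rho\le1$:
\begin{enumerate}
\item[(i)] If $v\in\cA^\mu(e)$, then $t^{2s}Av\in\cA^\mu(e+\pp)$ and $Mv\in\cA^\mu\big((e+\pp-\zz)_+\big)$.
\item[(ii)] If $Mv\in\cA^\mu(e)$, then $v\in\cA^\mu\big((e-\pp+\zz)_+\big)$.
\item[(iii)] If $\pp(\la)=0$, the terms of $Mv$ with exponent $\la$ are obtained from those of $v$ by the rule $t^\la(\log t)^l\mapsto\de_\la^l\big(m(\la)t^\la\big)$. If the only term of $v$ with exponent $2s$ is $at^{2s}$, then the coefficient of $t^{2s}\log t$, both in $Mv$ and in $t^{2s}Av$, is $a\,{\rm Res}_{2s}m$.
\end{enumerate}
Each seminorm in a conclusion is controlled by finitely many seminorms in the hypotheses.
\end{lemma}

\begin{proof}
The Mellin transform $\hat v(\beta)=\int_0^\infty v\,t^{-\beta-1}dt$ is holomorphic for $\re\beta<-\frac12$, with values in $C^\infty(B_1')$, and decays rapidly on vertical lines. Applying $M$ under the integral sign in the inversion formula, we get
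\[
Mv=\frac1{2\pi i}\int_{\re\beta=c}m(\beta)\hat v(\beta)\,t^\beta\,d\beta,\qquad -1<c<-\tfrac12 .
\]
Hence $v$ and $Mv$, with all their $t\de_t$ and $\de_{x'}$ derivatives, are $O(t^c)$ on the whole of $\R_+$ for every such $c$, and $\widehat{Mv}=m\hat v$.

A function $w$ with these bounds belongs to $\cA^\mu(e)$ if and only if $\hat w$ extends meromorphically to $\{-1<\re\beta<\mu\}$, has only real poles $\la$, of order at most $e(\la)$, and decays rapidly as $|\im\beta|\to\infty$, locally uniformly in $\re\beta$. Indeed, if $\chi$ is a cutoff equal to $1$ near $0$, then the transform of $\chi t^\la(\log t)^l$ decays rapidly and differs from $-l!\,(\beta-\la)^{-l-1}$ by an entire function. Conversely, moving the line of integration to the right gives the expansion of $w$, whose terms with exponent $\la$ are $-{\rm Res}_{\beta=\la}(\hat w(\beta)t^\beta)$. All assertions now follow from Lemma \ref{lem:m}, upon multiplying by $m+a_s$, $m$ or $1/m$.
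\end{proof}

\section{Expansions in smooth domains}\label{sec:smooth}

In this section $\phi$ is Lipschitz in $\R^{N-1}$ and smooth in $B_2'$, and $U$ is a bounded open set with $U\cap Q_2=Q_2^+$. We call a bound \emph{uniform} if it does not depend on $U$, and depends on $\phi$ only through $\|\nabla\phi\|_{L^\infty}$ and the seminorms of $\nabla\phi$ in $C^\infty(B_2')$.

\subsection{A formula for the operator}

Let $Lw=[\Ds(w\circ\Phi^{-1})]\circ\Phi$. For $w$ vanishing outside $U$, the operator associated with $\cD_\phi$ is
\[
L_Uw=Lw-\kappa w,\qquad \kappa(x)=\int_{\R^N\setminus U}K_\phi(x,y)\,dy=L\one_U(x),\qquad x\in U.
\]
We also write $Iw(x',t)=\int_0^tw(x',\tau)\,d\tau$.

\begin{lemma}\label{lem:op}
There are differential operators $T_j$ in $x'$, with smooth coefficients in $B_1'$, that have the following properties. First, $T_0=(1+|\nabla\phi|^2)^s$, and $T_1=-s\Delta\phi$ at the points where $\nabla\phi=0$. Second,
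\begin{equation}\label{eq:V}
V:=t^{2s}\kappa-a_sT_0\in\cA(\one_\N+\pp).
\end{equation}
Third, let $w$ be $\cO_{-1/2}$ and vanish outside $Q_\rho^+$, $\rho<1$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $[0,\rho]$. Then for all $J\ge1$ we have, in $Q_1^+$,
\begin{equation}\label{eq:op}
t^{2s}L_Uw=T_0Mw+\sum_{1\le j<J}T_j\big(t^{2s}A(\chi I^jw)\big)-Vw+R_J,\qquad R_J\in\cA^{J-1/2}(\pp).
\end{equation}
The bounds for $T_j$, $V$ and $w\mapsto R_J$ are uniform.
\end{lemma}

\begin{proof}
The values of $Lw$ in $Q_1$ depend only on $\phi|_{B_1'}$, so to compute them we may assume $\phi\in C_c^\infty(\R^{N-1})$. The Fourier transform $W(\cdot,\tau)$ of $w$ in $t$ is bounded in $C_c^\infty(B_1')$, uniformly in $\tau$. The transform of $Lw$ is
\[e^{i\tau\phi}(\tau^2-\Delta_{x'})^s\big(e^{-i\tau\phi}W\big).\]
For $|\tau|\le1$ this is bounded, with all its $x'$ derivatives. For $|\tau|\ge1$ it equals $|\tau|^{2s}S(1/\tau)W$, where
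\[
S(h)g(x')=(1-\Delta_y)^s\Big[\exp\Big(-i\int_0^1y\cdot\nabla\phi(x'+\theta hy)\,d\theta\Big)\,g(x'+hy)\Big]\Big|_{y=0}.
\]
The kernel of $(1-\Delta_y)^s$ is a compactly supported distribution plus a Schwartz function. All derivatives of the bracket in $(x',h,y)$ grow at most polynomially in $y$. Therefore $S(h)g(x')$ is smooth in $(x',h)\in\R^{N-1}\times[-1,1]$, and each derivative is bounded in terms of finitely many derivatives of $g$ and $\phi$. Taylor's formula gives
\[S(h)g=\sum_{j<J}(-ih)^jT_jg+O(|h|^J),\]
where the $T_j$ are differential operators and $T_0=(1+|\nabla\phi|^2)^s$. If $\nabla\phi(x')=0$, then
\[S'(0)g=(1-\Delta_y)^s\big[y\cdot\nabla g-\tfrac i2D^2\phi[y,y]\,g\big]\big|_{y=0}=is\,\Delta\phi\,g,\]
so that $T_1=-s\Delta\phi$ at $x'$.

Since $I^jw$ is a polynomial in $t$ for $t>\rho$, the function $\de_t^j(\chi I^jw)-w$ is smooth with compact support. So for $|\tau|\ge1$ the transform of $A(\chi I^jw)$ is $|\tau|^{2s}(i\tau)^{-j}W$, up to a rapidly decreasing function. Define
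\[R_J=t^{2s}\Big(Lw-\sum_{0\le j<J}T_jA(\chi I^jw)\Big).\]
The transform of the expression in parentheses is $O((1+|\tau|)^{2s-J})$, with all its $x'$ derivatives. Thus $\de_t^k\de^\sigma_{x'}(t^{-2s}R_J)$ is bounded and continuous for $k\le J-3$ and all $\sigma$. On the other hand $I^jw=\cO_{j-1/2}$, so Lemma \ref{lem:mellin}(i) gives $R_J-R_{J'}\in\cA^{J-1/2}(\pp)$ for $J'>J$. Applying Taylor's formula in $t$ to $t^{-2s}R_{J'}$, with $J'$ arbitrarily large, we find $R_J\in\cA^{J-1/2}(\pp)$. By the definitions of $M$ and $V$, this is \eqref{eq:op}.

Finally, let $\rho'<1$ and take $w=\eta\one_U$, with $\eta\in C_c^\infty(Q_1)$ equal to $1$ in $Q_{\rho'}$. In $Q_{\rho'}^+$ we have $I^jw=t^j/j!$, and $\kappa-Lw=-\int_U(1-\eta(y))K_\phi(\cdot,y)\,dy$ is smooth up to $\{t=0\}$. So \eqref{eq:V} follows from the expansion of $Lw$, Lemma \ref{lem:mellin} and $m(0)=0$.
\end{proof}

\subsection{Expansion of weak solutions}

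As in \cite{DSV,FR}, we allow an uncontrolled constant in the equation. This lets us treat solutions that grow faster than $|y|^{2s}$.

\begin{proposition}\label{prop:smooth}
Let $g\in\cA(\max\{n,\one_{\N_0}\})$ and $c\in\R$. Let $v\in X(U)$ satisfy $\cD_\phi(v,\vp)=\int(g+c)\vp$ for all $\vp\in X(U)$ with compact support in $Q_1$. Then $v\in\cA(n)$ in $Q_1^+$. Its seminorms are uniformly bounded, independently of $c$, in terms of those of $g$ and of
\[\|v\|_*:=\|v\|_{H^s(Q_2^+)}+\int_U\frac{|v(y)|\,dy}{(1+|y|)^{N+2s+1}}.\]
\end{proposition}

\begin{proof}
\emph{Step 1: localization.} Let $\rho<1$ be arbitrary, and let $\eta\in C_c^\infty(Q_1)$ equal $1$ in $Q_\rho$. Then $w=\eta v$ is bounded in $H^s(U)$. It solves the equation in $Q_\rho$ with right-hand side
\[g_1=g+c+G,\qquad G(x)=\int_U(1-\eta(y))v(y)K_\phi(x,y)\,dy.\]
The function $G-G(0)$ is bounded in $C^\infty(Q_\rho)$ in terms of $\|v\|_*$. Testing with a fixed bump function then bounds $c+G(0)$. So $g_1$ is bounded in $\cA(\max\{n,\one_{\N_0}\})$ in $Q_\rho^+$. In particular all $t^{\sigma_N}\de^\sigma g_1$ are locally bounded up to $\{t=0\}$.

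\emph{Step 2: $v$ is $\cO_{-1/2}$.} We use the parameter trick of \cite{Ang,EPS}. Let $\rho'<\rho$ and $\xi\in C_c^\infty(Q_{\rho'})$. For small $\theta\in\R^N$, the diffeomorphism $F_\theta(x)=x+\xi(x)(\theta',\theta_Nt)$ preserves $U$ and $Q_{\rho'}$. Let $Y$ be the space of elements of $X(U)$ that vanish outside $Q_{\rho'}$. Then $w_\theta=w\circ F_\theta-w\in Y$, and
\[
\cD^\theta(w_\theta,\vp)=\int(g_1\circ F_\theta)\det DF_\theta\;\vp-\cD^\theta(w,\vp)\qquad\text{for all }\vp\in Y,
\]
where $\cD^\theta$ has kernel $K_\phi(F_\theta x,F_\theta y)\det DF_\theta(x)\det DF_\theta(y)$. All $\theta$ derivatives of $\Phi\circ F_\theta$ are Lipschitz in $x$. So the quotient of this kernel by $K_\phi$ is smooth in $\theta$ with values in $L^\infty(U\times U)$. By Step 1, $g_1\circ F_\theta$ is smooth in $\theta$ with values in $L^2(Q^+_{\rho'})$.

Since $\cD^\theta$ is coercive on $Y$, the map $\theta\mapsto w_\theta\in Y$ is smooth, with uniform bounds. In the interior of $\{\xi=1\}$, its derivatives at $\theta=0$ are $t^{\sigma_N}\de^\sigma v$. These functions are therefore locally in $L^2$ up to $\{t=0\}$. The Sobolev inequality in the variables $(x',\log t)$ gives $v=\cO_{-1/2}$.

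\emph{Step 3: induction.} Suppose that $v\in\cA^\mu(n)$, which we know for $\mu=-\frac12$. We show that $v\in\cA^{\mu'}(n)$ with $\mu'=\mu+\min\{1,2s\}$. Let $n'=n+\pp-\one_{\cZ\cup\{\la_0\}}$. For $j\in\N$ we have
\begin{equation}\label{eq:n}
\begin{gathered}
n(\la-j)+\pp(\la)\le n'(\la),\qquad n(\la-2s-j+1)\le n'(\la),\\
n(\la-j)+1\le n'(\la)\quad\text{if }s=\tfrac12\text{ and }\la-j\in\Lambda .
\end{gathered}
\end{equation}
Indeed, by definition $n^\circ(\la-\sigma)+\one_\cZ(\la)\le n^\circ(\la)$ for $0\ne\sigma\in\N_0+2s\N_0$. For the integer exponents in (N), one uses that $\cZ\cap\N=\emptyset$ by \eqref{eq:betak}, and that $\pp=1$ on $2s+\N_0$. The second line is immediate from the definition of $n$.

Now $L_Uw=g_1$ pointwise in $Q_\rho^+$, and we use \eqref{eq:op} with $J$ large. The operator $I^j$ maps $\cA^\mu(n)$ into $\cA^{\mu+j}(n(\cdot-j))$. The function $V$ has exponents in $\N\cup(2s+\N_0)$, with no logarithms if $s\ne\frac12$ and at most one if $s=\frac12$. By Lemma \ref{lem:mellin}(i) and \eqref{eq:n}, all terms of \eqref{eq:op} other than $T_0Mw$ belong to $\cA^{\mu'}(n')$. Hence so does $Mw$. Lemma \ref{lem:mellin}(ii) then gives, with uniform bounds,
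\[v\in\cA^{\mu'}\big(n+\one_{\{2s-1-\la_0\}}\big).\]
It remains to see that the coefficient $a(x')$ of the one additional term vanishes. We may assume $\mu'>2s-1-\la_0$.

\emph{Step 4: the boundary condition.} In (D) we have $v=a(x')+o(1)$ as $t\to0$. The trace of $v$ is zero, so $a=0$.

In (N) with $s\le\frac12$, the additional term is $at^{2s-1}$, or $a\log t$ if $s=\frac12$. Where $a(x')\ne0$ we have $|\de_tv|\ge ct^{2s-2}$ for small $t$. Then $[v(x',\cdot)]^2_{H^s(r,2r)}\ge cr^{2s-1}$ does not tend to $0$ with $r$. But $v(x',\cdot)\in H^s(0,1)$ for almost every $x'$, so $a=0$.

In (N) with $s>\frac12$ we have $v=a_0(x')+a(x')t^{2s-1}+\cO_{2s-1+\e}$ for some $\e>0$. In particular
\[|v(x)-v(y)|\le C|x-y|\,(x_N+|x-y|)^{2s-2}\qquad\text{for }x,y\in Q_\rho^+.\]
Fix $z\in B_\rho'\times\{0\}$. Let $\vp=\vp_1(x')\vp_2(t)\ge0$ be smooth, compactly supported and not identically zero in $\R^N_+$, with $\vp_2$ nonincreasing on $\R_+$. Test the equation with $\vp((x-z)/r)$, divide by $r^{N-1}$, and let $r\to0$. The right-hand side and the pairs $(x,y)\notin Q_\rho^+\times Q_\rho^+$ contribute $O(r)$. After rescaling, and taking $x\in\supp\vp$ by symmetry, the remaining integrand is dominated by the integrable function
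\[C|x-y|^{1-N-2s}(x_N+|x-y|)^{2s-2}\min\{1,|x-y|\}.\]
Since $r^{1-2s}(v(z+rx)-a_0(z))\to a(z)x_N^{2s-1}$, we obtain
\[
a(z)\int_{\R^N_+}\int_{\R^N_+}\frac{(x_N^{2s-1}-y_N^{2s-1})(\vp(x)-\vp(y))}{|D\Phi(z)(x-y)|^{N+2s}}\,dxdy=0 .
\]
After integration in $x'$ and $y'$, the double integral is a positive multiple of
\[\int_0^\infty\int_0^\infty\frac{(t^{2s-1}-\tau^{2s-1})(\vp_2(t)-\vp_2(\tau))}{|t-\tau|^{1+2s}}\,dtd\tau<0.\]
Hence $a(z)=0$.
\end{proof}

We next compute the first coefficients in (D). For $s>\frac12$, \eqref{eq:V} shows that
\begin{equation}\label{eq:K}
\kappa(x',t)=a_sT_0\,t^{-2s}+\kappa_1(x')\,t^{1-2s}+\cK(x')+o(1)\qquad\text{as }t\to0,
\end{equation}
with smooth functions $\kappa_1$ and $\cK$.

\begin{corollary}\label{cor:coeff}
In {\rm(D)}, let $v$ be as in Proposition \ref{prop:smooth}, with $g$ smooth up to $\{t=0\}$. Let $a_{\la,l}$ be its coefficients, and $a=a_{2s-1,0}$. Then $a_{2s,0}=\frac12\Delta\phi\,a$ at the points where $\nabla\phi=0$. Moreover, at all points,
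\[
\cK a=\begin{cases}T_0\,m(4s-1)\,a_{4s-1,0}&\text{if }s\ne s_*,\\ T_0\,m'(4s-1)\,a_{4s-1,1}&\text{if }s=s_*.\end{cases}
\]
\end{corollary}

\begin{proof}
We compare coefficients in \eqref{eq:op} for $w=\eta v$, using Lemma \ref{lem:mellin}(iii). The left-hand side is in $\cA(\pp)$. The coefficient of $t^{2s}\log t$ gives $T_0a_{2s,0}+\frac1{2s}T_1a=0$, which is the first claim. Since $4s-1\notin2s+\N_0$ and $4s-1-j\notin\Lambda$ for $j\in\N$, only $T_0Mw$ and $Vw$ contain the exponent $4s-1$. In $Vw$ the corresponding term is $\cK a\,t^{4s-1}$.
\end{proof}

\section{Schauder estimates of every order}\label{sec:rough}

In this section $\alpha,\gamma,\Om,f$ are as in Theorem \ref{thm:all}, and $\|f\|_{C^\alpha(\ov\Om)}\le1$. We set
\[(q,b)=(\gamma,1)\ \text{ in (N)},\qquad (q,b)=(2+\alpha,2s-1)\ \text{ in (D)}.\]
Thus $\Om$ is $C^q$, $b=\min(\Lambda\setminus\{0\})$, and $q-1+b=\gamma$.

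Near a given boundary point, after a rigid motion and a dilation, there is $\phi\in C_c^q(\R^{N-1})$ such that $U=\Phi^{-1}(\Om)$ satisfies $U\cap Q_8=Q_8^+$. Let $v=u\circ\Phi$ and $g=f\circ\Phi$. Then $|v|\le C$ and
\begin{equation}\label{eq:base}
|v(x)-v(y)|\le C|x-y|\,(x_N+|x-y|)^{b-1}\qquad\text{for }x\in Q_4^+,\ y\in U.
\end{equation}
In (N) this follows from (K1). In (D) it follows from (K3) and the bound $|\nabla u|\le C\delta^{2s-2}$. The latter is the rescaled interior gradient estimate for the equation $\Ds(u\one_\Om)=O(\delta^{-1})$.

\subsection{Approximation near the boundary}

Let
\[
\cP={\rm span}\big\{x'^\sigma t^\la(\log t)^l:\ |\sigma|+\la\le\gamma,\ 0\le l<n(\la)\big\},\qquad\Sigma=B'_{1/2}\times(\tfrac1{16},\tfrac12).
\]
The space $\cP$ is finite dimensional, and invariant under dilations and under translations in $x'$. The next estimate is the main step of the paper.

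\begin{proposition}\label{prop:approx}
There are $C$ and a dyadic $r_0\in(0,\frac12]$ such that, for all $z\in B_1'\times\{0\}$ and all dyadic $r\le r_0$, some $P_{z,r}\in\cP$ satisfies
\[\|(v-P_{z,r})(z+r\,\cdot)\|_{C^\gamma(\Sigma)}\le Cr^\gamma.\]
\end{proposition}

\begin{proof}
We may assume $z=0$ and $\phi(0)=0$. Let $\phi_\circ$ and $g_\circ$ be the Taylor polynomials of $\phi$ and $g$ at $0$, of degrees $\lfloor q\rfloor$ and $\lfloor\alpha\rfloor$. Fix $\eta\in C_c^\infty(B_3')$ equal to $1$ in $B_2'$. For $0<r\le1$ put
\[\phi_r=\phi+\eta(\cdot/r)(\phi_\circ-\phi),\qquad X_r=\{\vp\in X(U):\vp=0\text{ outside }Q_r\},\]
and let $v_r\in v+X_r$ be the solution of
\begin{equation}\label{eq:vr}
\cD_{\phi_r}(v_r,\vp)=\int g_\circ\vp\qquad\text{for all }\vp\in X_r .
\end{equation}
For fixed $r$, a tilde denotes rescaling to unit size:
\[
\ti U=U/r,\qquad\ti\phi=r^{-1}\phi(r\,\cdot),\qquad\ti v=r^{-b}\big(v(r\,\cdot)-v(0)\big),\qquad\ti g=r^{2s-b}g(r\,\cdot).
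\]
We rescale $\phi_r,\phi_{r/2},v_r,v_{r/2},g_\circ$ in the same way, with the same $r$ and the same constant $v(0)$, which is $0$ in (D). With $\e_r:=r^{q-1}=r^{\gamma-b}$, we have
\begin{equation}\label{eq:close}
\|\ti\phi-\ti\phi_r\|_{C^q(\R^{N-1})}+\|\ti\phi-\ti\phi_{r/2}\|_{C^q(\R^{N-1})}+\|\ti g-\ti g_\circ\|_{C^\alpha(Q_2^+)}\le C\e_r .
\end{equation}
Moreover $\ti\phi_r$ is uniformly Lipschitz, $\nabla\ti\phi_r$ is bounded in $C^\infty(B_2')$, and $\ti g_\circ-\ti g_\circ(0)$ is bounded in $C^\infty(Q_2)$.

\emph{Step 1: energy comparison.} By \eqref{eq:base} we have $|\ti v(y)|\le C|y|^b$ and
\begin{equation}\label{eq:energy}
\int_{Q_2^+}\int_{\ti U}\frac{|\ti v(x)-\ti v(y)|^2}{|x-y|^{N+2s}(1+|x-y|)^2}\,dydx\le C .
\end{equation}
Indeed, the inner integral is bounded in (N), and at most $Cx_N^{2s-2}$ in (D). By \eqref{eq:close},
\[|K_{\ti\phi}-K_{\ti\phi_r}|(x,y)\le C\e_r|x-y|^{-N-2s}(1+|x-y|)^{-1}.\]
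The function $\zeta=\ti v_r-\ti v$ vanishes outside $Q_1$. The two equations, the Cauchy--Schwarz inequality and \eqref{eq:energy} give
\[
\cD_{\ti\phi_r}(\zeta,\zeta)=\int(\ti g_\circ-\ti g)\zeta+\big(\cD_{\ti\phi}-\cD_{\ti\phi_r}\big)(\ti v,\zeta)\le C\e_r\|\zeta\|_{H^s(\ti U)} .
\]
Therefore
\begin{equation}\label{eq:comp}
\|\ti v_r-\ti v\|_{H^s(\ti U)}\le C\e_r .
\end{equation}
In particular $\|\ti v_r\|_*\le C$. By Proposition \ref{prop:smooth}, $\ti v_r$ is bounded in $\cA(n)$, uniformly in $r$.

\emph{Step 2: consecutive scales.} Since $\ti\phi_r=\ti\phi_{r/2}$ in $B_1'$, the kernel $E=K_{\ti\phi_{r/2}}-K_{\ti\phi_r}$ vanishes when $x',y'\in B_1'$. By \eqref{eq:close}, for $x\in Q_{1/2}$ and all $\sigma$,
\[|\de_x^\sigma E(x,y)|\le C_\sigma\e_r(1+|y|)^{-N-2s-1}.\]
For $\vp\in X(\ti U)$ vanishing outside $Q_{1/2}$ we have
\[
\cD_{\ti\phi_{r/2}}(\ti v_r-\ti v_{r/2},\vp)=\int\vp(x)\Big[\ti v_r(x)\int_{\ti U}E(x,y)\,dy-\int_{\ti U}E(x,y)\ti v_r(y)\,dy\Big]dx .
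\]
The space $\cA(n)$ is stable under multiplication by smooth functions, because $n(\la-1)\le n(\la)$. So, by Step 1, the bracket divided by $\e_r$ is bounded in $\cA(\max\{n,\one_{\N_0}\})$ in $Q_{1/2}^+$. Also $\|\ti v_r-\ti v_{r/2}\|_{H^s(\ti U)}\le C\e_r$, by \eqref{eq:comp} for $r$ and $r/2$. We dilate by a factor $2$ and apply Proposition \ref{prop:smooth} again. It shows that the functions
\[W_r(x):=r^{-\gamma}(v_r-v_{r/2})(rx/2),\qquad 0<r\le1,\]
form a bounded subset of $\cA(n)$.

\emph{Step 3: summation.} For $W\in\cA(n)$ with coefficients $a_{\la,l}$, let
\[\Pi W=\sum_{|\sigma|+\la\le\gamma}\sum_l\frac{\de^\sigma a_{\la,l}(0)}{\sigma!}\,x'^\sigma t^\la(\log t)^l\in\cP.\]
The map $\Pi$ is linear and commutes with dilations. Choose $\e>0$ with $\Lambda\cap(\gamma,\gamma+2\e]=\emptyset$. For $W$ in a bounded set we have
\[\|(W-\Pi W)(\theta\,\cdot)\|_{C^\gamma(\Sigma)}\le C\theta^{\gamma+\e},\qquad0<\theta\le1.\]
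For dyadic $r$ we define $P_{0,r}:=\Pi v_r$. We have $v_r=v_1-\sum_\rho\rho^\gamma W_\rho(2\cdot/\rho)$, where $\rho$ runs over the dyadic numbers in $[2r,1]$. Hence
\begin{equation}\label{eq:sum}
\|(v_r-P_{0,r})(r\,\cdot)\|_{C^\gamma(\Sigma)}\le Cr^{\gamma+\e}+C\sum_\rho\rho^\gamma(r/\rho)^{\gamma+\e}\le Cr^\gamma .
\end{equation}

\emph{Step 4: interior comparison.} By \eqref{eq:sum}, it remains to prove $\|\ti v-\ti v_r\|_{C^\gamma(\Sigma)}\le C\e_r$. Let $\Psi_0,\Psi_1$ be the maps associated with $\ti\phi,\ti\phi_r$, and set
\[\Om_i=\Psi_i(\ti U),\qquad (u_0,f_0)=(\ti v,\ti g)\circ\Psi_0^{-1},\qquad (u_1,f_1)=(\ti v_r,\ti g_\circ)\circ\Psi_1^{-1}.\]
Let $B$ be a ball of small fixed radius centered at a point of $\Psi_0(\Sigma)$. If $r_0$ is small, the sets $\Psi_i^{-1}(4B)$ lie in a fixed convex compact subset of $Q_1^+$. There, all derivatives of $\ti v_r$ and of $\nabla\ti g_\circ$ are bounded. So \eqref{eq:close} and \eqref{eq:comp} give
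\begin{equation}\label{eq:int}
\|u_1-\ti v_r\circ\Psi_0^{-1}\|_{C^q(4B)}+\|u_0-u_1\|_{L^2(4B)}+\|f_0-f_1\|_{C^\alpha(4B)}\le C\e_r .
\end{equation}
Let $\chi\in C_c^\infty(4B)$ equal $1$ in $3B$, and let $k(x,y)=c_{N,s}(1-\chi(y))|x-y|^{-N-2s}$. In $2B$ we have
\[
\Ds(\chi u_i)-\kappa_{\Om_i}u_i=f_i+G_i,
\]
where
\[
G_i=\int_{\ti U}k(\cdot,\Psi_iy)\,u_i(\Psi_iy)\,dy,\qquad\kappa_{\Om_i}=\int_{\R^N}k(\cdot,y)\,dy-\int_{\ti U}k(\cdot,\Psi_iy)\,dy .
\]
For $x\in2B$, $|\de_x^\sigma k(x,\Psi_0y)-\de_x^\sigma k(x,\Psi_1y)|\le C_\sigma\e_r(1+|y|)^{-N-2s-1}$. Together with \eqref{eq:comp} and $|\ti v(y)|\le C|y|^b$, this shows that $G_0-G_1$ and $\kappa_{\Om_0}-\kappa_{\Om_1}$ are $O(\e_r)$ in $2B$, with all derivatives. We subtract the two equations and apply (K4) to $\chi(u_0-u_1)$. This gives $\|u_0-u_1\|_{C^\gamma(B)}\le C\e_r$. Since $q\ge\gamma>1$, we conclude by using \eqref{eq:int} and composing with $\Psi_0$.
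\end{proof}

\subsection{Regularity of the coefficients}

We now glue the functions $P_{z,r}$, as in Whitney's extension theorem.

\begin{proposition}\label{prop:glue}
In $B_{1/2}'\times(0,r_0/8)$ we have
\[v=R+\sum_{\la\le\gamma}\ \sum_{0\le l<n(\la)}v_{\la,l}\,t^\la(\log t)^l,\]
where $\|R(x+x_N\,\cdot)\|_{C^\gamma(B_{1/2})}\le Cx_N^\gamma$ for every $x$ in this set. The $v_{\la,l}$ are smooth, and are bounded with all their derivatives away from $\{t=0\}$. For $j,k\in\N_0$ with $k>\gamma-\la+j$,
\begin{equation}\label{eq:HL}
|D^k(t^jv_{\la,l})|\le C\,t^{\gamma-\la+j-k}\,|\log t|^{n(\la)-1-l}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(z_i,r_i)$ run over the pairs with $r_i\le r_0$ dyadic and $z_i\in B_1'\cap\frac{r_i}{8N}\Z^{N-1}$. Take smooth functions $\vp_i$, supported in $z_i+r_i\big(B_{1/4}'\times(\frac18,\frac38)\big)$, with $|D^k\vp_i|\le C_kr_i^{-k}$ and $\sum\vp_i=1$ in $B_{3/4}'\times(0,r_0/4)$. Their supports have bounded overlap. Write
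\[P_i:=P_{z_i,r_i}=\sum_{\la,l}p^i_{\la,l}(x')\,t^\la(\log t)^l,\qquad\deg p^i_{\la,l}\le\gamma-\la,\]
and define $v_{\la,l}=\sum_i\vp_ip^i_{\la,l}$ and $R=\sum_i\vp_i(v-P_i)$. The bound for $R$ is given by Proposition \ref{prop:approx}. So are the bounds away from $\{t=0\}$, since $v$ is bounded.

Suppose that the supports of $\vp_i$ and $\vp_{i'}$ meet. Then $r_i\asymp r_{i'}$, and $(P_i-P_{i'})(z_i+r_i\,\cdot)\in\cP$ is $O(r_i^\gamma)$ on a ball of radius $\frac1{64}$ contained in $\Sigma$. As $\cP$ is finite dimensional, all its coefficients are $O(r_i^\gamma)$. Scaling back, we get
\[|D^k(p^i_{\la,l}-p^{i'}_{\la,l})|\le Cr_i^{\gamma-\la-k}|\log r_i|^{n(\la)-1-l}\qquad\text{on }\supp\vp_i,\quad k\ge0.\]
If $k>\gamma-\la+j$, then $D^k(t^jp^{i'}_{\la,l})=0$. Hence $D^k(t^jv_{\la,l})=\sum_iD^k\big(\vp_it^j(p^i_{\la,l}-p^{i'}_{\la,l})\big)$ on $\supp\vp_{i'}$, and \eqref{eq:HL} follows.
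\end{proof}

We use two elementary facts, for $\theta\in(0,1)$. If $|\nabla F|\le Ct^{\theta-1}|\log t|^d$, then $F$ has modulus of continuity $Cr^\theta|\log r|^d$ up to $\{t=0\}$. If $[F]_{C^\theta(B_{x_N/2}(x))}\le C$ for all $x$, then $F\in C^\theta$ up to $\{t=0\}$. Both are proved by joining $x$ to $y$ through $x+2|x-y|e_N$ and $y+2|x-y|e_N$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
The number $\gamma-\la_0$ equals $\gamma$ or $1+\alpha$, so it is not an integer. Also $n(\la_0)=1$. By Proposition \ref{prop:glue} and the two facts above, $v_{\la_0,0}$ and $t^{-\la_0}R$ are $C^{\gamma-\la_0}$ up to $\{t=0\}$. We absorb the second into the first. The other $v_{\la,l}$ grow at most like a power of $|\log t|$. So $t^{-\la_0}v$ has a trace of class $C^{\gamma-\la_0}$.

If $\gamma\notin\Lambda$, then $\gamma-\la\notin\N_0$ for all $\la\in\Lambda$. By \eqref{eq:HL}, $v_{\la,l}\in C^{\gamma-\la-\e}$, and $t^jv_{\la,l}\in C^{\gamma-\la+j}$ when $l=n(\la)-1$ and $\la>\la_0$. If $n\le1$, this allows us to absorb the term with exponent $\la$ into the one with exponent $\la-j$, whenever $\la-j\in\Lambda$. Only exponents in $\{\la_0\}\cup(\cZ+2s\N_0)$ then remain.

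Finally, $t=\varrho\cdot(\delta\circ\Phi)$ with a positive function $\varrho\in C^{q-1}$, and $q-1=\gamma-b\ge\gamma-\la$ for all $\la\in\Lambda\setminus\{0\}$. So we can replace $t$ by $\delta$, and compose with $\Phi^{-1}$, without changing the stated regularity of the coefficients. A partition of unity, (K4) and Lemma \ref{lem:res} complete the proof.
\end{proof}

The first three elements of $\Lambda$ are $\la_0<\la_0+1<\la_1$, where $\la_1=\beta_1$ in (N) and $\la_1=\min\{\beta_1,4s-1\}$ in (D). We have $n(\la_0)=n(\la_0+1)=1$. Also $n(\la_1)=1$, except in (D) with $s=s_*$, where $n(\la_1)=2$.

\begin{corollary}\label{cor:grad}
Let $\theta=\min\{\gamma,\la_1\}-\la_0-1$. Let $d=0$ if $\gamma<\la_1$, $d=n(\la_1)$ if $\gamma=\la_1$, and $d=n(\la_1)-1$ if $\gamma>\la_1$. Then $\|u/\delta^{\la_0}\|_{1+\theta,d}\le C$.
\end{corollary}

\begin{proof}
If $\gamma>\la_1$, we decrease $\alpha$ so that $\la_1<\gamma<2$, $\alpha<1$ and $\Lambda\cap(\la_1,\gamma]=\emptyset$. As above, the functions $t^{-\la_0}R$, $v_{\la_0,0}$ and $tv_{\la_0+1,0}$ of Proposition \ref{prop:glue} are in $C^{\gamma-\la_0}\subset C^{1+\theta}$. The remaining part of $t^{-\la_0}v$, present only if $\gamma\ge\la_1$, is
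\[F=t^{1+\theta}\sum_{l<n(\la_1)}v_{\la_1,l}(\log t)^l.\]
By \eqref{eq:HL} and integration in $t$, for $k=0,1,2$ the quantity $|t^kD^kv_{\la_1,l}|$ is bounded if $\gamma>\la_1$, and is at most $C|\log t|^{n(\la_1)-l}$ if $\gamma=\la_1$. Hence $|D^2F|\le Ct^{\theta-1}|\log t|^d$, which gives the required modulus for $\nabla F$. In (D), the passage from $t$ to $\delta$ multiplies by $\varrho^{2s-1}\in C^{1+\alpha}$.
\end{proof}

\section{Regional Neumann problem}\label{sec:N}

In this section we construct examples, which serve for both problems, and prove Theorem \ref{thm:N}. We first need a criterion for being a weak solution.

\begin{lemma}\label{lem:weak}
Let $\Om$ be $C^1$, and let $w$ be Lipschitz in $\ov\Om$ and locally $C^{2s+\e}$ in $\Om$. If $f=\Ds_\Om w$ is bounded, then $\int_\Om f=0$ and $w$ solves {\rm(N)} up to a constant. If also $s>\frac12$ and $w=0$ on $\de\Om$, then $w$ solves {\rm(D)}.
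\end{lemma}

\begin{proof}
The weak formulation holds for Lipschitz test functions with compact support in $\Om$. Let $\vp$ be Lipschitz in $\ov\Om$, and let $\eta_r=\min\{1,(2-\dist(\cdot,\de\Om)/r)_+\}$. The bilinear form evaluated at $(w,\eta_r\vp)$ is bounded in absolute value by
\[Cr\int_{|h|<{\rm diam}\,\Om}|h|^{1-N-2s}\min\{1,|h|/r\}\,dh,\]
which tends to $0$ with $r$. So the weak formulation holds for $\vp$, and by density in all of $H^s(\Om)$.
\end{proof}

\begin{proposition}\label{prop:occur}
Let $\Om$ be $C^\infty$, $z\in\de\Om$ and $k\ge1$. In both {\rm(N)} and {\rm(D)}, there is $f\in C^\infty(\ov\Om)$ such that the coefficient of $t^{\beta_k}$ in the expansion of $u(z-t\nu(z))$ is not zero. Moreover, $\Ds_\Om(\delta^{\beta_1}\log\delta)\in C^{\alpha_s}(\ov\Om)$.
\end{proposition}

\begin{proof}
Let $w=\delta^{\beta_k}$, $f_0=\Ds_\Om w$ and $\e_0=\min\{1,2s\}$. In a boundary chart, $w\circ\Phi\in\cA(\one_{\beta_k+\N_0})$. We multiply it by a cutoff, which changes $f_0$ locally by a smooth function, and use \eqref{eq:op}. Since $m(\beta_k)=0$, Lemma \ref{lem:mellin}(i) gives $t^{2s}f_0\circ\Phi\in\cA^{\beta_k+\e_0}(\pp)$. That is, $f_0\circ\Phi$ is a smooth function plus $\cO_{\beta_k-2s+\e_0}$. So $f_0\in C^{\alpha'}(\ov\Om)$ for some $\alpha'>\beta_k-2s$. For $\delta^{\beta_1}\log\delta$ the same computation gives only one more term, $a(x')t^{\alpha_s}$. This proves the last claim.

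Choose $\alpha\in(\beta_k-2s,\alpha')$ to which Theorem \ref{thm:all}(ii) applies. Let $f_i\in C^\infty(\ov\Om)$ have mean zero and converge to $f_0$ in $C^\alpha(\ov\Om)$, and let $u_i$ be the solutions. By Lemma \ref{lem:weak}, Theorem \ref{thm:all}(ii) applies to $u_i-w$, up to a constant in (N). Expanding its coefficients along the normal by Taylor's formula, we see that the coefficient of $t^{\beta_k}$ in $(u_i-w)(z-t\nu)$ tends to $0$. So that of $u_i$ tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Part (i) is Corollary \ref{cor:grad}. Part (ii) follows from Proposition \ref{prop:occur} with $k=1$ and Lemma \ref{lem:weak}, because $\beta_1\in(1,2)$.

For (iii) we may assume $N\ge2$ and $q_0<\beta_1$. Fix $z\in\de\Om$, and take coordinates with $\nu(z)=-e_N$. We have $\nu\in C^{q_0-1}$ and $|\nu(x)\cdot(x-y)|\le C|x-y|^{q_0}$ on $\de\Om$. So Whitney's extension theorem gives $w_1,\dots,w_{N-1}\in C^{q_0}(\ov\Om)$ with
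\[w_i=x_i,\qquad\nabla w_i=e_i-\nu_i\nu\qquad\text{on }\de\Om.\]
By (K2) and Lemma \ref{lem:weak}, $w_i$ solves (N), up to a constant, with a right-hand side in $C^{q_0-2s}(\ov\Om)$. Approximate this right-hand side, in a slightly weaker H\"older norm, by smooth functions of mean zero. By (K1) we obtain solutions $u_1,\dots,u_{N-1}$ with smooth data whose gradients are linearly independent near $z$, and tangent to $\de\Om$. By assumption these gradients are $C^{2s+\alpha-1}$. Then so is their unit normal $\nu$ near $z$, and $\de\Om$ is $C^{2s+\alpha}$.
\end{proof}

\section{Regional Dirichlet problem}\label{sec:D}

Let $s>\frac12$ and let $\Om$ be $C^\infty$. For $z\in\de\Om$, let $\cK(z)$ be the constant term in the expansion \eqref{eq:K} of
\[\kappa_\Om(z-t\nu(z)),\qquad\kappa_\Om(x)=c_{N,s}\int_{\R^N\setminus\Om}|x-y|^{-N-2s}dy.\]
By Corollary \ref{cor:coeff}, this quantity governs the term $\delta^{4s-1}$.

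\begin{lemma}\label{lem:K}
For every bounded $C^\infty$ domain, $\cK\not\equiv0$. If $N\ge2$, then $\int_{\de\Om}\cK\,x\cdot\nu<0$.
\end{lemma}

\begin{proof}
If $N=1$, then $\cK=a_s|\Om|^{-2s}$. Let $N\ge2$, and put $\Theta(\cdot,\tau)=e^{\tau\Delta}\one_{\R^N\setminus\Om}$ and $h=(N-1)H$. Then $\kappa_\Om=c\int_0^\infty\Theta\,\tau^{-1-s}d\tau$ with $c>0$. Let $\Gamma_\tau(t)=(4\pi\tau)^{-1/2}e^{-t^2/4\tau}$. For small $t\ge0$,
\[
\Theta(z-t\nu,\tau)=\int_t^\infty\Gamma_\tau+\tau\,\Gamma_\tau(t)\,h(z)+E(z,t,\tau),\qquad|E|\le C\min\{\tau,\sqrt\tau\}.
\]
This is clear for $\tau\ge1$. For $\tau\le1$, write $\de\Om$ near $z$ as the graph of $\phi(y')=\frac12D^2\phi(0)[y',y']+O(|y'|^3)$. Then
\[\int_0^{\phi(y')}\Gamma_\tau(y_N-t)\,dy_N=\Gamma_\tau(t)\phi(y')+O(|y'|^4/\tau),\]
and we integrate against the heat kernel in $y'$. Points far from $z$ contribute an exponentially small error.

Integrated against $\tau^{-1-s}$, the first two terms give multiples of $t^{-2s}$ and $t^{1-2s}$. Since $\frac12<s<1$, dominated convergence yields
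\begin{equation}\label{eq:KE}
\cK(z)=c\int_0^\infty E(z,0,\tau)\,\tau^{-1-s}d\tau,\qquad E(z,0,\tau)=\Theta(z,\tau)-\tfrac12-\tfrac12\sqrt{\tau/\pi}\,h(z).
\end{equation}

Let $\mathcal H_\Om(\tau)=\int_\Om\Theta\,dx$ and $G(\tau)=\mathcal H_\Om(\tau)-\sqrt{\tau/\pi}\,|\de\Om|$. Integrating the bound $|\Om\setminus(\Om+y)|\le\frac12\int_{\de\Om}|y\cdot\nu|$ against the heat kernel gives $G\le0$, which is Ledoux's inequality \cite{Led}. Also $|G|\le C\sqrt\tau$, and $G<0$ for large $\tau$.

Differentiating $\mathcal H_{\ell\Om}(\tau)=\ell^N\mathcal H_\Om(\tau/\ell^2)$ at $\ell=1$ gives $N\mathcal H_\Om-2\tau\mathcal H_\Om'=\int_{\de\Om}(2\Theta-1)\,x\cdot\nu$. By Minkowski's formula $\int_{\de\Om}h\,x\cdot\nu=(N-1)|\de\Om|$, this becomes
\[NG-2\tau G'=2\int_{\de\Om}E(x,0,\tau)\,x\cdot\nu.\]
In particular $(\tau^{-N/2}G)'=O(\tau^{-N/2})$, so $G=O(\tau|\log\tau|)$ as $\tau\to0$. We can therefore multiply by $\tau^{-1-s}$ and integrate by parts. By \eqref{eq:KE},
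\[2\int_{\de\Om}\cK\,x\cdot\nu=c\,(N-2s)\int_0^\infty G(\tau)\,\tau^{-1-s}d\tau<0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(i) The estimate is Corollary \ref{cor:grad}. For the other two claims we apply Corollary \ref{cor:coeff}, whose identities are invariant under dilations, to the functions $v_r$ of \eqref{eq:vr}. Recall that $P_{z,r}$ consists of the first terms of $v_r$ at $z$.

To prove \eqref{eq:curv} at a given point, choose the chart centered there with $\phi(0)=0$ and $\nabla\phi(0)=0$. Then $h:=\Delta\phi(0)=(N-1)H$. Decrease $\alpha$ so that $\gamma<\la_1$. Since $\phi_r$ and $\phi$ agree to second order at $0$, we have $P_{0,r}(0,t)=a_rt^{2s-1}(1+\frac h2t)$ for some $a_r\in\R$. By Proposition \ref{prop:approx}, the $C^1$ function $\psi(0,t)/(1+\frac h2t)$ has oscillation $O(r^{1+\alpha})$ on $(\frac r{16},\frac r2)$. So its derivative at $t=0$ vanishes, which is \eqref{eq:curv}.

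Next let $\alpha=2s-1<\alpha_s$, and let $\Om$ be $C^{2+\alpha'}$ with $\alpha<\alpha'<1$. Then $\gamma=\la_1=4s-1$, and the coefficient of $t^{4s-1}$ in $P_{z,r}$ is
\[\frac{\cK_r\,a_r}{T_0(z)\,m(4s-1)}.\]
Here $a_r$ is the coefficient of $t^{2s-1}$ in $v_r$ at $z$, and $\cK_r$ is the value at $z$ of the function $\cK$ in \eqref{eq:K} for $\phi_r$. The numbers $a_r$ are bounded, since $\ti v_r$ is bounded in $\cA(n)$. The function $\phi_r-\phi_{r/2}$ is $O(r^{2+\alpha'})$ and vanishes in $B_r'(z)$, so
\[|\cK_r-\cK_{r/2}|\le\int_{\R^N}|K_{\phi_r}-K_{\phi_{r/2}}|(z,y)\,dy\le Cr^{2+\alpha'}r^{-1-2s}=Cr^{\alpha'-\alpha}.\]
Thus $\cK_r$ is bounded, uniformly in $z$ and $r$. Hence the function $v_{\la_1,0}$ of Proposition \ref{prop:glue} is bounded, and the proof of Corollary \ref{cor:grad} applies with $d=0$.

(ii) The first two examples are given by Proposition \ref{prop:occur} and Lemma \ref{lem:weak}. Let $f\equiv1$. Then $\psi>0$ on $\de\Om$ by (K3), and $\cK(z)\ne0$ for some $z$ by Lemma \ref{lem:K}. By Corollary \ref{cor:coeff}, the expansion of $\psi(z-t\nu)$ contains a nonzero multiple of $t^{2s}$ if $s\ne s_*$, and of $t^{2s}\log t$ if $s=s_*$. Since $2s\in(1,2)$, the claim follows.

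(iii) By (K3) and \eqref{eq:curv}, $(N-1)H=-2\,\de_\nu\psi/\psi\in C^\alpha(\de\Om)$. Locally $\de\Om$ is a $C^{2+\e}$ graph, and the classical Schauder theory for the mean curvature equation shows that it is $C^{2+\alpha}$.
\end{proof}

\end{document}
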